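# A short proof of Bodin's theorem on fibred multilinks at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodin proved that the multilink at infinity of a polynomial $f:\mathbb C^2\to\mathbb C$ is fibred if and only if every nonzero value of $f$ is regular at infinity. We give an elementary proof based on the critical values of the one-variable polynomials $f(x,\cdot)$. If no nonzero value is irregular, a derivative computation gives the fibration. Otherwise two solid tori produce a nonzero mod $m$ homology class of degree two in the infinite cyclic cover, which rules out a fibration.

## 1. Introduction

Let $f:\mathbb C^2\to\mathbb C$ be a nonconstant polynomial, not necessarily reduced, and let $V=f^{-1}(0)$. A value $c$ is *regular at infinity* if there are a disc $D$ centred at $c$ and a compact set $C\subset\mathbb C^2$ such that $f:f^{-1}(D)\setminus C\to D$ is a locally trivial fibration.

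Let $S_R$ be the sphere of large radius $R$ about the origin. The *multilink at infinity* is $K_0=V\cap S_R$, with components weighted by the multiplicities of the corresponding factors of $f$. It is *fibred* if $M=S_R\setminus K_0$ has a smooth fibration over $S^1$ whose degree on each meridian is the weight. The meridians generate $H_1(M)$, so this says exactly that $f/|f|:M\to S^1$ is homotopic to a smooth fibration. The infinite cyclic cover of $M$ defined by $f/|f|$ is
$$\widetilde M=\{(p,w)\in M\times\mathbb C:\ f(p)=e^w\}.$$

**Theorem.** *For all sufficiently large $R$, the following are equivalent.*

- **(a)** *Every $c\neq0$ is regular at infinity.*
- **(b)** *The multilink $K_0$ is fibred.*
- **(c)** *$H_2(\widetilde M;\mathbb Z/m)=0$ for every integer $m\ge2$.*

### Previous work

The equivalence of (a) and (b) is the main theorem of Bodin [2]. Earlier, Némethi and Zaharia [8] had proved, in any dimension, that $f/|f|$ is itself a fibration when $f$ is semitame. Neumann and Rudolph [10] had proved (b)⇒(a) when $0$ is regular at infinity.

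Bodin proves both directions by resolving $f$ at infinity. For (b)⇒(a) he uses the minimal Waldhausen decomposition of $M$ and the fibring criterion of Eisenbud and Neumann [6, Theorem 11.2]. The Hopf link is an exception to that argument. He treats it using the Abhyankar–Moh theorem, a further result on resolutions, and Neumann's classification of regular algebraic annuli. Bodin and Pichon [3] extended the theorem to meromorphic functions, following [8] in one direction and [2] in the other. I know of no earlier proof of (b)⇒(a) that avoids the structure theory of graph links.

### What is new

The contribution is the proof, and chiefly the argument for (c)⇒(a) in §5. It uses no resolution, no splice diagram, no decomposition theorem for 3-manifolds and no classification result. Multiple factors of $f$, split links and the Hopf link are all covered by the same argument. We assume only Puiseux expansions, isotopy extension, covering spaces and elementary homology. Condition (c) is a by-product.

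The other ingredients are known in substance, and we prove them in full.

- Lemma 1 is the polar criterion for regularity at infinity. For reduced fibres see Hà [7], Neumann and Le Van Thanh [9, Theorem 1.2], and the survey [5].
- Lemma 2 is a smooth form of the usual replacement of a ball by a bidisc.
- The idea in §3, fibring a closed braid by following the arguments of critical values, appears in Rudolph [11] and in Bode's work on P-fibered braids [1].

The gluing in §5 is modelled on the familiar gluing of two Lefschetz thimbles along a common vanishing cycle.

## 2. Two preliminary lemmas

Let $d=\deg f$. After a unitary change of coordinates, the coefficient of $y^d$ in $f$ is a nonzero constant. The map $\pi=(x,f):\mathbb C^2\to\mathbb C^2$ is then proper. It is a local biholomorphism off the *polar curve* $\Gamma=\{f_y=0\}$, and $\pi(\Gamma)$ is the zero set of the discriminant $\delta(x,t)=\operatorname{disc}_y(f-t)$.

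A covering of $X\times(\text{disc})$ is the product of a covering of $X$ with the disc. Hence, if $X\subset\mathbb C$ is a circle or a possibly unbounded annulus, and $Y\subset\mathbb C$ is open:

> **(∗)** If $X\times Y$ misses $\pi(\Gamma)$, then $\pi$ is a $d$-sheeted covering over $X\times Y$, and $f:\pi^{-1}(X\times Y)\to Y$ is a locally trivial fibration.

By Puiseux's theorem, over the exterior of a large disc in the $x$-plane each of $V$ and $\Gamma$ is a disjoint union of finitely many *branches*. Each branch has a bijective parametrisation
$$x=s^k,\qquad y=\eta(s)\qquad(|s|\text{ large}),$$
where $k\geq 1$ and $\eta$ is holomorphic, with at most a pole at $\infty$.

Along each branch of $\Gamma$, the function $f$ has a limit in $\mathbb C\cup\{\infty\}$. Let $B\subset\mathbb C$ be the set of finite limits. It is a finite set.

**Lemma 1.** *A value $c$ is regular at infinity if and only if $c\notin B$.*

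*Proof.* If $c\notin B$, then $\{|x|>r\}\times D$ misses $\pi(\Gamma)$ for a large $r$ and a small open disc $D$ about $c$. Apply (∗), with $C=\pi^{-1}(\{|x|\le r\}\times\overline D)$.

Conversely, suppose that $E=f^{-1}(D)\setminus C$ is a locally trivial bundle over $D$. Then $f-c$ has no multiple factor. Otherwise, near some point of $E$ we would have $f-c=z^\mu$, with $\mu\ge2$ and $z$ a local coordinate vanishing at that point. A local section through that point would give a continuous $\mu$-th root of $t-c$ near $t=c$, which is impossible.

Thus $\delta(\cdot,c)\not\equiv0$. Choose $r$ so that its zeros and $x(C)$ lie in $\{|x|<r\}$. Shrink $D$ to an open disc about $c$ such that $\delta\ne0$ on $\{r\le|x|\le2r\}\times D$. Cover $E$ by the open sets
$$U=E\cap\{|x|<2r\},\qquad W=E\cap\{|x|>r\},$$
and let a subscript $t$ denote the fibre over $t\in D$.

Both $E$ and, by (∗), $U\cap W$ are bundles over a disc. So $H_*(E,E_t)=0$ and $H_*(U\cap W,U_t\cap W_t)=0$. The relative Mayer–Vietoris sequence gives $H_*(W,W_t)=0$. Hence all the $W_t$ have the same homology.

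The map $x:W_t\to\{|x|>r\}$ is a $d$-sheeted covering of an annulus, branched over finitely many points. Therefore
$$\chi(W_t)=-\sum_{|x|>r}\bigl(d-\#\pi^{-1}(x,t)\bigr).$$
This vanishes for $t=c$, hence for all $t\in D$. So $W$ misses $\Gamma$, and $c\notin B$. ∎

Next we flatten the sphere. Given $R$, take any $\rho>0$ such that
$$V\cap\{|x|\le R\}\subset\{|y|<\rho\}.$$
Let $\lambda:\mathbb R\to\mathbb R$ be smooth and unbounded, with $\lambda=0$ on $(-\infty,\rho]$ and $\lambda'>0$ on $(\rho,\infty)$. Put
$$\Sigma=\{|x|^2+\lambda(|y|)=R^2\}.$$
This hypersurface lies in $\{|x|\le R\}$ and is invariant under rotation of $y$. In the region $|y|\le\rho$ it coincides with the cylinder $|x|=R$.

**Lemma 2.** *For all large $R$ and all such $\rho$, there is a diffeomorphism $h:(S_R,V\cap S_R)\to(\Sigma,V\cap\Sigma)$ such that $f\circ h$ and $f$ are homotopic as maps $S_R\setminus V\to\mathbb C^*$.*

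*Proof.* For $0\le\tau\le1$ put
$$N_\tau=|x|^2+\tau|y|^2+(1-\tau)\lambda(|y|),\qquad \Sigma_\tau=\{N_\tau=R^2\}.$$
Every ray from the origin meets $\Sigma_\tau$ once, transversally. So the $\Sigma_\tau$ form a smooth family of spheres joining $\Sigma_0=\Sigma$ to $\Sigma_1=S_R$.

Near a point of $V\cap\Sigma_\tau$ we have $\lambda(|y|)=0$. The point therefore has norm at least $R$, and lies far out on a branch $(s^k,\eta(s))$ of $V$. On this branch
$$|s|\,\frac{\partial N_\tau}{\partial|s|}=2k|s|^{2k}+2\tau\operatorname{Re}(s\eta'\overline\eta).$$
As $s\to\infty$, the quantity $\operatorname{Re}(s\eta'\overline\eta)$ tends to $+\infty$ if $\eta$ has a pole at $\infty$, and to $0$ otherwise. So for large $R$, independently of $\rho$ and $\tau$, the curve $V$ is transverse to $\Sigma_\tau$.

Isotopy extension now gives a smooth family of diffeomorphisms $h_\tau:(S_R,V\cap S_R)\to(\Sigma_\tau,V\cap\Sigma_\tau)$ with $h_1=\mathrm{id}$. Take $h=h_0$. The homotopy is $f\circ h_\tau$. ∎

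Conditions (b) and (c) may therefore be checked on $\Sigma$. From now on $M=\Sigma\setminus V$, and $\widetilde M$ is defined accordingly.

## 3. Proof of (a)⇒(b)

By Lemma 1, $B\subset\{0\}$. On a branch of $\Gamma$ not contained in $V$, write
$$v(s)=f(s^k,\eta(s))=as^q+\text{lower powers of }s,\qquad a\ne0.$$
Then $q\neq0$, since otherwise $a\in B$. As $sv'/v\to q$, for large $R$ we have $\operatorname{Re}(sv'/v)\ne0$ over $|x|=R$ on all these branches.

We claim that $\arg f$ has no critical point on $M$. Let $(x,y)\in M$.

1. If $|y|\ge\rho$, rotate $y$. The roots $y_1,\dots,y_d$ of $f(x,\cdot)$ satisfy $|y_j|<|y|$, so $\arg f$ changes at the rate
$$\operatorname{Re}\frac{yf_y}{f}=\sum_j\operatorname{Re}\frac1{1-y_j/y}>0.$$
2. If $|y|<\rho$ and $f_y\ne0$, fix $x$ and vary $y$. The function $\log f(x,\cdot)$ is a local biholomorphism, so its imaginary part is a submersion.
3. If $|y|<\rho$ and $f_y=0$, move along $\Gamma$ by rotating $s$. This motion is tangent to $\Sigma$, and $\arg f$ changes at the rate $\operatorname{Re}(sv'/v)\neq0$.

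This proves the claim.

Near a point of $V\cap\Sigma$ we have $f=(y-g(x))^\mu u$, where $g$ and $u$ are holomorphic, $u\ne0$, and $\mu$ is the weight. Put $z=(y-g(x))u^{1/\mu}$. Then $(\arg x,z)$ are local coordinates on $\Sigma$ in which $f=z^\mu$. The vector field $\dot z=iz/\mu$ vanishes on $V$ and increases $\arg f$ at unit speed.

A partition of unity now gives a smooth vector field on the compact manifold $\Sigma$ that vanishes on $V\cap\Sigma$ and increases $\arg f$ at unit speed on $M$. Its flow is complete, preserves $M$, and trivialises $f/|f|$ over every arc of $S^1$. So $f/|f|:M\to S^1$ is a fibration. ∎

The local form $f=z^\mu$ also shows that $\mu$ half-pages meet along a component of weight $\mu$. In particular, for reduced $f$ we obtain an open book.

## 4. Proof of (b)⇒(c)

Let $F$ be the fibre of a fibration homotopic to $f/|f|$. Homotopic maps to $S^1$ define isomorphic covers, so $\widetilde M\cong F\times\mathbb R$.

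The manifold $M$ is connected and the fibration has nonzero degree on a meridian. Hence $F$ has finitely many components, which the monodromy permutes transitively. None is compact, because $M$ is not compact. A surface without compact components has $H_2=0$ with any coefficients. ∎

## 5. Proof of (c)⇒(a)

Suppose that (a) fails. By Lemma 1 there is a nonzero $c\in B$. We shall cut $\widetilde M$ along finitely many cylinders and find a cycle that is nonzero mod $m$ on these cylinders but bounds mod $m$ on both sides.

Regard $w=\log f$ as a function on $\widetilde M$, and write $\widetilde M_A=w^{-1}(A)$ for $A\subset\mathbb C$. Let $\sigma(p,w)=(p,w+2\pi i)$ be the deck transformation.

**Choices.** Let $Q$ be a small closed square centred at a logarithm of $c$, with sides parallel to the axes and of length less than $2\pi$. Let $b$ be its upper left corner, and let $\Lambda=b+i\mathbb R$. Since $B$ is finite, we may take $Q$ so small that the compact set $G=\exp(\Lambda\cup\partial Q)$ misses $B$.

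By the definition of $B$, for all large $R$ the restriction of $f$ to $\Gamma\cap\{|x|=R\}$ takes no value in $G$, and takes some value in the interior of $\exp Q$.

Choose $\rho$ so large that $|f|>\max_{w\in Q}|e^w|$ on $\{|x|\le R,\ |y|\ge\rho\}$. Then $\Sigma$ coincides with the cylinder $|x|=R$ wherever the value of $f$ is near $G\cup\exp Q$. By (∗), the map $w$ is a locally trivial fibration over a neighbourhood of $\Lambda\cup\partial Q$. Each fibre there is a $d$-sheeted covering of the circle $|x|=R$. We orient these fibres by increasing $\arg x$.

**Step 1: a cycle that vanishes mod $m$.** Since $\exp$ is injective on $Q$, we may identify
$$\widetilde M_Q=\{(x,y):\ |x|=R,\ f(x,y)\in\exp Q\}.$$
This compact set is a bundle over the circle $|x|=R$. Indeed, $f_y\neq0$ on its boundary, so the rotation of $x$ lifts to a vector field that keeps $f$ constant near the boundary.

The fibre $P_x=\{y: f(x,y)\in\exp Q\}$ is a compact planar surface. The polynomial $f(x,\cdot)$ is proper and open, so it maps each component of $\mathbb C\setminus P_x$ onto the connected unbounded set $\mathbb C\setminus\exp Q$. Thus $\mathbb C\setminus P_x$ has no bounded component, and $P_x$ is a disjoint union of discs. The components of $\widetilde M_Q$ are therefore solid tori, with these discs as meridian discs.

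By the choice of $R$, one of these discs, $\Delta$, contains a point of $\Gamma$ in its interior. The branched covering $f:\Delta\to\exp Q$ then has degree $m\ge2$. Let $T$ be the solid torus containing $\Delta$, and put
$$L=T\cap\widetilde M_b .$$
This is a nonempty union of components of $\widetilde M_b$. It crosses $\Delta$ exactly $m$ times, always in the direction of increasing $\arg x$. So it represents $m$ times a generator of $H_1(T;\mathbb Z)$. From now on we use coefficients in $\mathbb Z/m$. Then
$$[L]\ne0\ \text{ in }H_1(\widetilde M_b),\qquad [L]=0\ \text{ in }H_1(T).\tag{1}$$

**Step 2: a translate of the cycle.** The surface $\widetilde M_\Lambda\cong\widetilde M_b\times\mathbb R$ consists of at most $d$ cylinders, and $\sigma$ permutes them. Put $n=d!$. Then $\sigma^n$ preserves each cylinder. It also preserves $x$, and hence the orientations of the fibres. Therefore
$$L\text{ is homologous to }\sigma^nL\text{ in }\widetilde M_{[b,\;b+2\pi in]}.\tag{2}$$

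**Step 3: Mayer–Vietoris.** Let
$$A=\{\operatorname{Re}w\le\operatorname{Re}b\}\cup Q,\qquad A'=\overline{\mathbb C\setminus A},\qquad \ell=A\cap A'.$$
Thus $\ell$ is the line $\Lambda$ with the left side of $Q$ replaced by the other three sides. It contains the segment $[b,b+2\pi in]$. Moreover $Q\subset A$, while $Q+2\pi in\subset A'$.

The map $w$ is a fibration over a neighbourhood of $\ell\cong\mathbb R$. So $\widetilde M_\ell\cong\widetilde M_b\times\mathbb R$, and this surface has a collar on each side. We obtain an exact sequence
$$H_2(\widetilde M)\longrightarrow H_1(\widetilde M_\ell)\longrightarrow H_1(\widetilde M_A)\oplus H_1(\widetilde M_{A'}).$$
Consider the class $[L]\in H_1(\widetilde M_\ell)$.

- It is nonzero, by (1).
- It vanishes in $\widetilde M_A$, by (1), because $T\subset\widetilde M_A$.
- It vanishes in $\widetilde M_{A'}$, because it equals $[\sigma^nL]$ by (2), and $\sigma^nT\subset\widetilde M_{A'}$.

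By exactness, $H_2(\widetilde M;\mathbb Z/m)\neq0$. So (c) fails, and the theorem is proved. ∎

**Remark.** Finite coefficients are essential. For $f=x^2y+x+1$, the value $1$ is irregular at infinity. By the final example of Cimasoni [4], $H_1(\widetilde M;\mathbb Z)\cong\mathbb Z[t^{\pm1}]/(2(t-1))$. This is a torsion $\mathbb Z[t^{\pm1}]$-module, so $H_2(\widetilde M;\mathbb Z)=0$ by [4, §2]. The obstruction appears mod $2$.
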